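\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[text={6.0in,8.6in},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Lt}{\mathcal{L}_{\mathrm{tw}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tst}{t_{\mathrm{st}}}
\newcommand{\ttr}{t_{\mathrm{tr}}}
\newcommand{\rmin}{\rho_{\min}}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\DeclarePairedDelimiter{\nrm}{\lVert}{\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A Lyapunov Proof of Stability for Travelling Waves\\ Forced by Translation Invariant Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamster and Hupkes showed that spectrally stable travelling waves of reaction-diffusion systems persist for times of order $\s^{-2}$ under translation invariant multiplicative noise of strength $\s$. We give a short proof of their theorem, with the same hypotheses, phase and norms. It consists of applying It\^o's formula to one quadratic form, built from the linearised semigroup. No mild formulation, stochastic convolution or time transform is needed. The same computation reaches times that are exponential in $\s^{-2}$.
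\end{abstract}

\section{Introduction}

In this paper we revisit the stability of travelling waves for systems of the form
\begin{equation}\label{eq:spde}
dU=\big[\rho\,\partial_{xx}U+f(U)+\s^2h(U)\big]\,dt+\s g(U)\,dW^Q_t,
\qquad x\in\R,\quad U(x,t)\in\R^n .
\end{equation}
The noise is white in time with spatial covariance $q(x-y)$, and the term $h$ leaves room for an It\^o--Stratonovich correction. At $\s=0$ the system is assumed to have a spectrally stable front or pulse $\Phi_0(x-c_0t)$.

Hamster and Hupkes \cite{HH} introduced a corrected profile $\Phi_\s$ and a stochastic phase $\G(t)$. They measured the perturbation $V(t)=U(\cdot+\G(t),t)-\Phi_\s$ by
\begin{equation}\label{eq:N}
N(t)=\nrm{V(t)}_{L^2}^2+\int_0^te^{-\e(t-s)}\nrm{V(s)}_{H^1}^2\,ds .
\end{equation}
Their stability theorem \cite[Thm.~2.1]{HH} is made precise in \cite[Prop.~6.1]{HH}. For small $\s$ and $\s^2T$, it states that
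\begin{equation}\label{eq:HH}
E\sup_{0\le t\le\tst}N(t)\le K\big[\nrm{V(0)}_{H^1}^2+\s^2T\big],
\end{equation}
where $\tst$ is the first time that $N$ exceeds a small threshold, capped at $T$. Our aim is to derive \eqref{eq:HH} from a direct energy estimate.

\paragraph{Previous results}
Energy estimates for stochastic waves are available when the linearised flow contracts immediately; see \cite{Stannat,Inglis}. This property cannot be expected for systems such as FitzHugh--Nagumo, so \cite{HH} works with mild solutions instead. There the obstacle is that the equation for $V$ is quasi-linear and its noise contains $\partial_xV$. The proof of \eqref{eq:HH} handles this with the machinery of \cite{HH19,HHsys}: a random time transform for each component, smoothing estimates for the off-diagonal part of the semigroup, and a maximal inequality based on the $H^\infty$-calculus.

Exponentially long time scales were later reached by generic chaining \cite{HHexp}, and by forward integrals for random evolution families \cite{BH}. MacLaurin \cite{MacLaurin} and van Winden \cite{vW} reach them with different phases, by iterating estimates over successive time intervals. The argument in \cite{vW} is concise. However, it rests on a maximal inequality for stochastic convolutions, and it needs $f$ to be locally Lipschitz on the state space, which fails on $L^2$ for a cubic. It does not treat the phase $\G$ or the quantity \eqref{eq:N}.

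\paragraph{Stability}
We recover immediate contractivity by changing the norm. Let $S(t)$ be the semigroup of the linearisation about the wave, and let $\Pi$ project out its translational mode. For a suitable constant $\Lambda$ we use the quadratic form
\begin{equation}\label{eq:form}
\ip{Mv,v}=\nrm{v}_{L^2}^2+2\Lambda\int_0^\infty\nrm{S(t)\Pi v}_{L^2}^2\,dt .
\end{equation}
Along the linear flow, the first term dissipates $\nrm{v'}_{L^2}^2$ up to a multiple of $\nrm v_{L^2}^2$, and the second term pays for that error. The full $H^1$-norm is therefore dissipated. The quasi-linear terms and the gradient noise cost only $O(\s^2)(1+\nrm{V}_{H^1}^2)$, and are absorbed like any other small term. What remains is a scalar It\^o inequality for a process comparable to $N$. It gives \eqref{eq:HH} by Doob's inequality, and exponential time scales by optional stopping.

The ingredients are classical. The integral in \eqref{eq:form} is Datko's solution of the Lyapunov equation \cite{Datko}. Functionals of this kind were used for equilibria of stochastic evolution equations by Ichikawa \cite{Ichikawa} and by Khasminskii and Mandrekar \cite{KM}. The phase, the profile $\Phi_\s$ and the equation for $V$ are due to \cite{HH19,HH}, and an exit bound of the form \eqref{eq:exit} below appears in \cite{BH}. Our contribution is the observation that \eqref{eq:form} can replace the mild machinery of these papers.

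\paragraph{Scope}
No result from \cite{HH19,HHsys,HH} is used. We quote only basic facts on analytic semigroups and It\^o calculus, together with a general well-posedness theorem for \eqref{eq:spde}. The expansions in $\s$ from \cite{HH} and the corollary on their residual are a separate matter that we do not treat; see \cite{BHH}.

\paragraph{Organization}
The hypotheses and the theorem are stated in \S\ref{sec:res}. We derive the equation for $V$ in \S\ref{sec:shift} and prove the theorem in \S\ref{sec:stb}. For completeness, Appendix~\ref{sec:app} constructs the objects that appear in its statement.

\section{Main results}\label{sec:res}

The hypotheses in \S\ref{sec:setup} are those of \cite{HH}, and are assumed throughout. In \S\ref{sec:overview} we define the phase and state the theorem.

\subsection{Setup}\label{sec:setup}

We write $\nrm\cdot$ for $L^2$-norms and $\nrm\cdot_s$ for the norm of $H^s=H^s(\R,\R^n)$. The bracket $\ip{\cdot,\cdot}$ denotes both the $L^2$ inner product and the pairing of $H^{-1}$ with $H^1$. Shifts are written $T_\gamma w=w(\cdot-\gamma)$. Constants $K$ may change from line to line, but never depend on $\s$, $\eta$, $T$ or the initial condition.

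\paragraph{Noise process}
\begin{itemize}
\item[(Hq)] The kernel $q\in H^1(\R,\R^{m\times m})\cap L^1(\R,\R^{m\times m})$ is even, its values are symmetric matrices, and $\widehat q(k)$ is non-negative definite for every $k$.
\end{itemize}
Then $Qw=q*w$ is a bounded non-negative operator on $\W=L^2(\R,\R^m)$ that commutes with shifts. We take a standard cylindrical Wiener process $W_t$ on $\W$, relative to a normal filtration, and set $W^Q_t=\sqrt Q\,W_t$. The noise in \eqref{eq:spde} becomes $\s G(U)\,dW_t$, where
\begin{equation}\label{eq:G}
G(u)=g(u)\sqrt Q,\qquad G(T_\gamma u)=T_\gamma G(u)T_{-\gamma}.
\end{equation}
We write $HS$ for the space of Hilbert--Schmidt operators from $\W$ to $L^2$.

\paragraph{Nonlinearities}
\begin{itemize}
\item[(HEq)] The functions $f$, $g$ and $h$ vanish at two points $u_\pm\in\R^n$, which may coincide.
\item[(HSt)] The function $g\in C^2(\R^n,\R^{n\times m})$ has a bounded and globally Lipschitz derivative.
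\item[(HDt)] The matrix $\rho$ is diagonal, with smallest diagonal entry $\rmin>0$. The functions $f,h\in C^3(\R^n,\R^n)$ have bounded third derivatives. There is a constant $K_{\mathrm{var}}$ such that, for all $y,z\in\R^n$ and $0\le\s\le1$,
\[
\big[(f+\s^2h)(y)-(f+\s^2h)(z)\big]\cdot(y-z)\le K_{\mathrm{var}}|y-z|^2 .
\]
\end{itemize}

\paragraph{Travelling wave}
\begin{itemize}
\item[(HTw)] The equation $\rho\Phi_0''+c_0\Phi_0'+f(\Phi_0)=0$ has a $C^2$ solution that tends exponentially to $u_\pm$ at $\pm\infty$. For some $\beta>0$, the spectrum of
\[
\Lt=\rho\,\partial_{xx}+c_0\partial_x+Df(\Phi_0):H^2\to L^2
\]
in $\{\operatorname{Re}\lambda\ge-2\beta\}$ consists of a simple eigenvalue at $0$.
\end{itemize}
The corresponding eigenfunction is $\Phi_0'\in H^2$. We fix $\psi\in H^2$ with $\Lt^*\psi=0$ and $\ip{\Phi_0',\psi}=1$.

\subsection{Overview}\label{sec:overview}

\paragraph{Step 1: Coefficients.}
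Put $r=\min\{1,(2\nrm{\psi'})^{-1}\}$ and $\B=\{u\in\Phi_0+H^1:\nrm{u-\Phi_0}\le r\}$. For $u\in\B$ we have $\ip{u',\psi}=1-\ip{u-\Phi_0,\psi'}\ge\frac12$, so we can define
\begin{equation}\label{eq:coeff}
\begin{aligned}
b(u)&=-\ip{u',\psi}^{-1}\,G(u)^*\psi\in\W,\\
J(u)&=h(u)+\tfrac12\nrm{b(u)}^2u''+\big(G(u)b(u)\big)'\in H^{-1},\\
F_\s(u,c)&=\rho u''+cu'+f(u)+\s^2J(u)\in H^{-1}.
\end{aligned}
\end{equation}

\paragraph{Step 2: Stochastic wave and phase.}
The instantaneous stochastic wave of \cite{HH} is a pair $(\Phi_\s,c_\s)$ with $F_\s(\Phi_\s,c_\s)=0$ and
\begin{equation}\label{eq:close}
\nrm{\Phi_\s-\Phi_0}_2+|c_\s-c_0|\le K\s^2 .
\end{equation}
Only \eqref{eq:close} is used in our stability proof, so the way this pair is normalised is irrelevant.

Let $U$ solve \eqref{eq:spde}. For a continuous adapted real process $\G$ on $[0,\infty)$ with deterministic initial value, we write
\[
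u(t)=T_{-\G(t)}U(t),\qquad V(t)=u(t)-\Phi_\s,\qquad
\ttr=\inf\{t\ge0:\nrm{u(t)-\Phi_0}\ge r/2\}.
\]
We call $\G$ a \emph{phase} if, up to time $\ttr$, it satisfies
\begin{equation}\label{eq:phase}
d\G=\big[c_\s+a_\s(u)\big]\,dt+\s\ip{b(u),T_{-\G}\,dW_t},
\qquad a_\s(u)=-\frac{\ip{F_\s(u,c_\s),\psi}}{\ip{u',\psi}} .
\end{equation}
The process $\G$ of \cite[\S5.2]{HH} is a phase in this sense, because the cut-offs used there are inactive on $\B$. Its behaviour after $\ttr$ plays no role.

\begin{prop}[see Appendix \ref{sec:app}]\label{prp:ex}
There exists $\delta>0$ such that the following holds for $0\le\s\le\delta$ and $U_0\in\Phi_0+H^1$.
\begin{itemize}
\item[(i)] The equation $F_\s(\Phi_\s,c_\s)=0$ has a solution that satisfies \eqref{eq:close}.
\item[(ii)] If $\nrm{U_0-\Phi_\s}\le\delta$, then there is a $\G_0\in\R$ for which $V_0=T_{-\G_0}U_0-\Phi_\s$ satisfies $\ip{V_0,\psi}=0$ and $\nrm{V_0}\le K\nrm{U_0-\Phi_\s}$.
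\item[(iii)] Equation \eqref{eq:spde} has a unique variational solution with $U(0)=U_0$. Almost surely, $U-\Phi_0\in C([0,T];L^2)\cap L^2(0,T;H^1)$ for all $T$. A phase exists for every initial value $\G_0$.
\end{itemize}
\end{prop}

\paragraph{Step 3: Stability.}
Fix $\e>0$ and define $N$ by \eqref{eq:N}. For $T,\eta>0$ we write
\[
\tst=T\wedge\inf\{t\ge0:N(t)>\eta\},\qquad
p(T,\eta)=P\Big(\sup_{0\le t\le T}N(t)>\eta\Big).
\]

\begin{thm}[see \S\ref{sec:stb}]\label{thm:main}
There exist positive constants $\delta_\s$, $\delta_\eta$, $\kappa$ and $K$ with the following property. Let $0\le\s\le\delta_\s$, $0<\eta\le\delta_\eta$ and $T>0$. Let $U$ be the solution of \eqref{eq:spde} with $U(0)=U_0\in\Phi_0+H^1$, and let $\G$ be a phase with $\ip{V(0),\psi}=0$. Then
\begin{equation}\label{eq:main}
\eta\,p(T,\eta)\le E\sup_{0\le t\le\tst}N(t)\le K\big[\nrm{V(0)}^2+\s^2\ln(1+T)\big].
\end{equation}
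If in addition $\s>0$ and $\nrm{V(0)}^2\le\kappa\eta$, then
\begin{equation}\label{eq:exit}
p(T,\eta)\le(1+KT)\,e^{-\kappa\eta/\s^2}.
\end{equation}
\end{thm}

Since $\ln(1+T)\le T$ and $\nrm{V(0)}\le\nrm{V(0)}_1$, the bound \eqref{eq:main} contains \eqref{eq:HH} and the resulting probability estimate in \cite[\S6]{HH}. No relation between $\s$ and $T$ is required. As $\nrm{U(t)-T_{\G(t)}\Phi_\s}=\nrm{V(t)}$, the theorem also says that $\G$ tracks the position of the wave.

\section{The stochastic phase-shift}\label{sec:shift}

We collect some elementary bounds in \S\ref{sec:prlm} and compute the equation for $V$ in \S\ref{sec:V}. Both involve the projection
\[
\Pi_uw=w-\frac{\ip{w,\psi}}{\ip{u',\psi}}\,u',\qquad u\in\B,\quad w\in H^{-1},
\]
onto $\{w:\ip{w,\psi}=0\}$ along $u'$. By the definitions of $a_\s$ and $b$, for $y\in\W$ we have
\begin{equation}\label{eq:proj}
\Pi_uF_\s(u,c_\s)=F_\s(u,c_\s)+a_\s(u)u',\qquad
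\Pi_uG(u)y=G(u)y+\ip{b(u),y}u' .
\end{equation}

\subsection{Preliminaries}\label{sec:prlm}

For $\varphi\in\{f,h\}$ we write $R_\varphi(w)=\varphi(\Phi_0+w)-\varphi(\Phi_0)-D\varphi(\Phi_0)w$.

\begin{lem}\label{lem:basic}
The map $w\mapsto G(\Phi_0+w)$ is globally Lipschitz from $L^2$ to $HS$. For $w\in H^1$ and $u\in\B$ we have
\begin{gather}
\nrm{R_\varphi(w)}\le K(1+\nrm w)\nrm w\nrm w_1,\label{eq:rem}\\
\nrm{u'}_{-1}+\nrm{G(u)}_{HS}+\nrm{b(u)}+\nrm{\Pi_u}_{H^{-1}\to H^{-1}}\le K,\label{eq:bdd}\\
\nrm{f(u)}+\nrm{h(u)}+\nrm{J(u)}_{-1}+\nrm{\Pi_uG(u)}_{HS}\le K(1+\nrm{u'}).\label{eq:lin}
\end{gather}
\end{lem}

\begin{proof}
Since $q\in H^1$, we have $\widehat q\in L^1$ and hence $\sqrt{\widehat q}\in L^2$. So $\sqrt Q$ is convolution with some $\mathsf p\in L^2$. For $z\in L^2(\R,\R^{n\times m})$, the operator $z\sqrt Q$ has kernel $z(x)\mathsf p(x-y)$, which gives $\nrm{z\sqrt Q}_{HS}\le\nrm z\nrm{\mathsf p}$. By (HEq) and (HTw), the functions $f(\Phi_0)$, $g(\Phi_0)$ and $h(\Phi_0)$ are in $L^2$. The first claim follows because $g$ is Lipschitz.

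Taylor's theorem gives $|R_\varphi(w)|\le K(|w|^2+|w|^3)$. Together with $\nrm w_\infty^2\le\nrm w\nrm w_1$, this yields \eqref{eq:rem}. For \eqref{eq:bdd} we use $\nrm{u'}_{-1}\le\nrm{\Phi_0'}+r$, $\ip{u',\psi}\ge\frac12$ and $\psi\in H^1$. Finally, \eqref{eq:lin} follows by inserting \eqref{eq:rem} and \eqref{eq:bdd} into \eqref{eq:coeff} and \eqref{eq:proj}.
\end{proof}

\subsection{SPDE for $V$}\label{sec:V}

\begin{prop}\label{prp:V}
For any phase $\G$, the process $V$ is almost surely continuous in $L^2$ and locally square integrable in $H^1$. Up to time $\ttr$ it satisfies
\begin{equation}\label{eq:V}
dV=\Pi_uF_\s(u,c_\s)\,dt+\s\,\Pi_uG(u)\,T_{-\G}\,dW_t
\end{equation}
in $H^{-1}$. In particular, $\ip{V(t),\psi}$ is constant up to that time.
\end{prop}

\begin{proof}
Write $X=U-\Phi_0$, so that $V=T_{-\G}X+(T_{-\G}\Phi_0-\Phi_\s)$. The regularity of $V$ then follows from Proposition~\ref{prp:ex}(iii) and $\Phi_0'\in H^1$.

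Fix $\zeta\in C_c^\infty(\R,\R^n)$. The function $(X,\gamma)\mapsto\ip{\Phi_0+X,T_\gamma\zeta}$ on $H^{-1}\times\R$ is smooth, and its derivatives of all orders are bounded on bounded sets. We may thus apply It\^o's formula in Hilbert space \cite[Ch.~4]{DPZ} to $\ip{u,\zeta}=\ip{U,T_\G\zeta}$. Using $\partial_\gamma T_\gamma\zeta=-T_\gamma\zeta'$ and \eqref{eq:G}, we find
\begin{align*}
d\ip{u,\zeta}={}&\ip{\rho u''+f(u)+\s^2h(u),\zeta}\,dt+\s\ip{G(u)T_{-\G}\,dW_t,\zeta}-\ip{u,\zeta'}\,d\G\\
&+\tfrac12\s^2\nrm{b(u)}^2\ip{u,\zeta''}\,dt-\s^2\ip{G(u)b(u),\zeta'}\,dt .
\end{align*}
The second line consists of the quadratic variation of $\G$ and its covariation with $U$. We insert \eqref{eq:phase} and move the derivatives off $\zeta$. By \eqref{eq:proj}, the result is \eqref{eq:V} tested against $\zeta$.

The integrals in \eqref{eq:V} exist in $H^{-1}$ by Lemma~\ref{lem:basic}, so it suffices to let $\zeta$ run through a countable dense subset of $H^1$. The last claim holds because $\ip{\Pi_uw,\psi}=0$.
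\end{proof}

\section{Stability}\label{sec:stb}

We now adopt the setting of Theorem~\ref{thm:main}. If $\nrm{V(0)}^2>\eta$, then $\tst=0$ and there is nothing to prove. We therefore assume $\nrm{V(0)}^2\le\eta$, so that $N\le\eta$ on $[0,\tst]$. For small $\delta_\eta$ and $\delta_\s$, this and \eqref{eq:close} imply $\tst<\ttr$. Hence \eqref{eq:V} holds on $[0,\tst]$, and
\begin{equation}\label{eq:apriori}
\nrm{V(t)}^2\le\eta,\qquad\ip{V(t),\psi}=0,\qquad\int_0^{\tst}\nrm{V(s)}_1^2\,ds\le e^{\e T}\eta
\end{equation}
for $t\le\tst$. The last bound serves only to justify a limit.

The following result reduces the problem to one dimension. We prove it in \S\ref{sec:M}--\ref{sec:energy} and deduce the theorem in \S\ref{sec:sup}.

\begin{prop}\label{prp:Z}
For small $\delta_\eta$ and $\delta_\s$ there are constants $\alpha,A>0$, independent of $\s$, $\eta$, $T$ and $U_0$, with the following property. On $[0,\tst]$ there is a continuous adapted process $Z$, with $Z(0)$ deterministic, such that $A^{-1}N\le Z\le AN$ and
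\begin{equation}\label{eq:Z}
dZ=D\,dt+d\mu,\qquad D\le-\alpha Z+A\s^2,\qquad d[\mu]\le A\s^2Z\,dt,
\end{equation}
where $\mu$ is a continuous martingale with $\mu(0)=0$.
\end{prop}

\subsection{The Lyapunov operator}\label{sec:M}

\begin{lem}\label{lem:M}
There is a bounded self-adjoint operator $M\ge I$ on $L^2$ such that $M-I$ is bounded from $L^2$ to $H^1$ and
\begin{equation}\label{eq:diss}
\ip{\Lt v,Mv}\le-\rmin\nrm v_1^2\qquad\text{for all }v\in H^1\text{ with }\ip{v,\psi}=0 .
\end{equation}
\end{lem}

\begin{proof}
The operators $\Lt$ and $\Lt^*$ are lower order perturbations of $\rho\,\partial_{xx}$, so they generate analytic semigroups and have domain $H^2$. Let $S(t)=e^{t\Lt}$. By (HTw), $\Pi=\Pi_{\Phi_0}$ is the spectral projection onto the part of the spectrum in $\{\operatorname{Re}\lambda<-2\beta\}$. The standard decay estimate \cite[\S1.5]{Henry} therefore reads
\[
\nrm{S(t)\Pi}_{L^2\to L^2}+t\,\nrm{\Lt S(t)\Pi}_{L^2\to L^2}\le Ke^{-\beta t},\qquad t>0 .
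\]
Taking adjoints and using $\nrm w_1^2\le K\nrm w(\nrm w+\nrm{\Lt^*w})$, we obtain
\[
\nrm{(S(t)\Pi)^*}_{L^2\to H^1}\le K(1+t^{-1/2})e^{-\beta t}.
\]
Consequently, the non-negative self-adjoint operator defined by
\[
Bv=2\int_0^\infty(S(t)\Pi)^*S(t)\Pi v\,dt
\]
is bounded from $L^2$ to $H^1$. For $v\in H^2$ we have
\[
\ip{\Lt v,Bv}=\int_0^\infty\frac{d}{dt}\nrm{S(t)\Pi v}^2\,dt=-\nrm{\Pi v}^2 .
\]
Both ends are continuous on $H^1$, so their equality extends to $v\in H^1$. On the other hand, integration by parts gives
\[
\ip{\Lt v,v}\le-\rmin\nrm v_1^2+\Lambda\nrm v^2,\qquad\Lambda=\rmin+\nrm{Df(\Phi_0)}_\infty .
\]
Since $\Pi v=v$ when $\ip{v,\psi}=0$, we can take $M=I+\Lambda B$.
\end{proof}

In particular, $M$ is bounded on $H^1$, so $Mv$ can be paired with the drift in \eqref{eq:V}.

\subsection{The energy estimate}\label{sec:energy}

\begin{lem}\label{lem:nl}
For $v\in H^1$ with $u=\Phi_\s+v\in\B$, we have
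\begin{align}
\nrm{\Pi_uF_\s(u,c_\s)-\Lt v}_{-1}&\le K(\nrm v+\s^2)\nrm v_1+K\s^2,\label{eq:drift}\\
\nrm{(\Pi_uG(u))^*Mv}&\le K\nrm v .\label{eq:noise}
\end{align}
\end{lem}

\begin{proof}
Write $w=u-\Phi_0=v+(\Phi_\s-\Phi_0)$. The travelling wave equation gives
\[
F_\s(u,c_\s)=\Lt w+R_f(w)+(c_\s-c_0)u'+\s^2J(u).
\]
We have $\Pi_uu'=0$, and $\Pi_u\Lt v=\Lt v$ because $\Lt^*\psi=0$. Therefore
\[
\Pi_uF_\s(u,c_\s)-\Lt v=\Pi_u\big[\Lt(\Phi_\s-\Phi_0)+R_f(w)+\s^2J(u)\big].
\]
By \eqref{eq:close} and Lemma~\ref{lem:basic}, the three terms in brackets are bounded in $H^{-1}$ by
\[
K\s^2,\qquad K(\nrm v+\s^2)(\nrm v_1+\s^2),\qquad K\s^2(1+\nrm v_1),
\]
respectively. Since $\Pi_u$ is uniformly bounded on $H^{-1}$, this proves \eqref{eq:drift}.

By \eqref{eq:proj} we have $(\Pi_uG(u))^*Mv=G(u)^*Mv+\ip{u',Mv}\,b(u)$. As $\ip{v',v}=0$,
\[
|\ip{u',Mv}|\le|\ip{\Phi_\s',v}|+\nrm{u'}_{-1}\nrm{(M-I)v}_1\le K\nrm v .
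\]
Now \eqref{eq:noise} follows from \eqref{eq:bdd}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:Z}]
We abbreviate $\mathcal R=\Pi_uF_\s(u,c_\s)$ and $\mathcal S=\Pi_uG(u)$, and put $Y=\ip{MV,V}$. Since $T_{-\G}$ is unitary, It\^o's formula for \eqref{eq:V} reads
\begin{equation}\label{eq:Y}
dY=\big[2\ip{\mathcal R,MV}+\s^2\nrm{M^{1/2}\mathcal S}_{HS}^2\big]\,dt+d\mu,
\qquad d\mu=2\s\ip{\mathcal S^*MV,T_{-\G}\,dW_t}
\end{equation}
on $[0,\tst]$. To justify this, apply the usual formula to the $L^2$-valued It\^o process $(I-\nu\partial_{xx})^{-1}V$ and let $\nu\downarrow0$. The operators $(I-\nu\partial_{xx})^{-1}$ are contractions that converge strongly to $I$ on $H^{-1}$, $L^2$ and $H^1$. By \eqref{eq:lin} and \eqref{eq:drift}, the resulting drift and the squared norm of the stochastic integrand are both dominated by $K(1+\nrm V_1^2)$. In view of \eqref{eq:apriori}, dominated convergence gives \eqref{eq:Y}.

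We now use \eqref{eq:diss}, \eqref{eq:drift} and $\nrm{MV}_1\le K\nrm V_1$ on the first term of the drift, and \eqref{eq:lin} on the second. This yields
\begin{align*}
2\ip{\mathcal R,MV}+\s^2\nrm{M^{1/2}\mathcal S}_{HS}^2
&\le-2\rmin\nrm V_1^2+K(\sqrt\eta+\s^2)\nrm V_1^2+K\s^2\\
&\le-\rmin\nrm V_1^2+K\s^2,
\end{align*}
provided that $\delta_\eta$ and $\delta_\s$ are small. In addition, \eqref{eq:noise} gives $d[\mu]\le K\s^2\nrm V^2\,dt$.

Let $\mathcal I(t)$ be the integral in \eqref{eq:N}, so that $d\mathcal I=(\nrm V_1^2-\e\mathcal I)\,dt$. We set
\[
Z=Y+\tfrac12\rmin\,\mathcal I .
\]
Since $\nrm V^2\le Y\le K\nrm V^2$, this process is comparable to $N$, and $d[\mu]\le K\s^2Z\,dt$. Its drift satisfies
\[
D\le-\tfrac12\rmin\big(\nrm V_1^2+\e\mathcal I\big)+K\s^2\le-\alpha Z+K\s^2
\]
for a suitable $\alpha>0$.
\end{proof}

\subsection{Supremum bounds}\label{sec:sup}

\begin{proof}[Proof of Theorem \ref{thm:main}]
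On the event $\{\sup_{[0,T]}N>\eta\}$ we have $N(\tst)\ge\eta$, which gives the first inequality in \eqref{eq:main}. Write $z=Z(0)\le A\nrm{V(0)}^2$ and $Z^*=\sup_{[0,\tst]}Z\le A\eta$.

\medskip\noindent\emph{The linear bound.}
By \eqref{eq:Z} we have $Z^*\le z+A\s^2T+\sup_{[0,\tst]}|\mu|$. Doob's inequality gives
\[
E\sup_{[0,\tst]}|\mu|\le2\big(E[\mu]_{\tst}\big)^{1/2}\le2\big(A\s^2T\,EZ^*\big)^{1/2}\le\tfrac12EZ^*+2A\s^2T .
\]
Hence
\begin{equation}\label{eq:linear}
EZ^*\le2z+6A\s^2T .
\end{equation}
Since $N\le AZ$, this already proves \eqref{eq:HH}. It also proves \eqref{eq:main} when $T\le1$ or $\s=0$.

\medskip\noindent\emph{The logarithmic bound.}
Let $\s>0$ and $\lambda=\alpha/(A\s^2)$. By \eqref{eq:Z}, the drift of $e^{\lambda Z}$ is at most
\[
\lambda e^{\lambda Z}\big(-\alpha Z+A\s^2+\tfrac12\lambda A\s^2Z\big)
=\alpha e^{\lambda Z}\big(1-\tfrac12\lambda Z\big)\le2\alpha ,
\]
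because $e^y(1-y/2)\le e/2$ for all $y$. We stop at $\tst$ or at the first time that $Z\ge x$, whichever comes first, and take expectations. This gives
\begin{equation}\label{eq:tail}
P(Z^*\ge x)\le\big(e^{\lambda z}+2\alpha T\big)e^{-\lambda x}\le(1+2\alpha T)\,e^{-\lambda(x-z)} .
\end{equation}
Integrating the minimum of this bound and $1$ over $x>0$, we find
\[
EZ^*\le z+\lambda^{-1}\big[1+\ln(1+2\alpha T)\big],
\]
which proves \eqref{eq:main} for $T\ge1$.

Finally, $p(T,\eta)\le P(Z^*\ge\eta/A)$. If $\nrm{V(0)}^2\le\eta/(2A^2)$, then $z\le\eta/(2A)$. So \eqref{eq:tail} yields \eqref{eq:exit} with $\kappa=\min\{1,\alpha\}/(2A^2)$.
\end{proof}

\appendix
\section{Existence}\label{sec:app}

Here we prove Proposition~\ref{prp:ex}. The arguments are routine, and use only Lemma~\ref{lem:basic} from the main text.

\paragraph{The wave}
We look for $(\Phi_\s,c_\s)=(\Phi_0+w,c_0+c)$ with $(w,c)$ in $\mathcal X=\{w\in H^2:\ip{w,\psi}=0\}\times\R$. The equation to be solved is
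\[
\Lt w+c\,\Phi_0'=-c\,w'-R_f(w)-\s^2J(\Phi_0+w).
\]
By (HTw), the left-hand side is an isomorphism from $\mathcal X$ onto $L^2$. On the ball of radius $\varrho\le r$ in $\mathcal X$, the map $c\,w'+R_f(w)\in L^2$ vanishes at the origin and has Lipschitz constant at most $K\varrho$.

On the ball of radius $r$, the map $J(\Phi_0+w)\in L^2$ is bounded and Lipschitz. This is clear for the first two terms of $J$. For the third, we write
\[
G(u)b(u)=-\ip{u',\psi}^{-1}g(u)\,Q\big[g(u)^T\psi\big].
\]
By (HSt), $w\mapsto g(\Phi_0+w)$ is Lipschitz from bounded subsets of $H^1$ into $H^1$. Moreover, $H^1$ is an algebra on which $Q$ is bounded, which gives the claim.

For $K_1$ large and $\s$ small, the equation is thus a fixed point problem for a contraction of the ball of radius $K_1\s^2$. This proves (i).

\paragraph{The initial phase}
Let $d=\nrm{U_0-\Phi_\s}$ and $\theta(\gamma)=\ip{T_{-\gamma}U_0-\Phi_\s,\psi}$, so that $|\theta(0)|\le\nrm\psi d$. For $|\gamma|\le2\nrm\psi d$ we have
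\[
\nrm{T_{-\gamma}U_0-\Phi_\s}\le d+|\gamma|\nrm{\Phi_\s'}\le Kd .
\]
If $\delta$ is small, then $T_{-\gamma}U_0\in\B$ for these $\gamma$, and hence $\theta'(\gamma)=\ip{T_{-\gamma}U_0',\psi}\ge\frac12$. So $\theta$ has a zero $\G_0$ in this range, which proves (ii).

\paragraph{The solution}
We use the following special case of \cite[Thm.~1.1]{LR}. Suppose that $\mathcal A:H^1\to H^{-1}$ is continuous along lines, that $\mathcal G:L^2\to HS$ is Lipschitz, and that
\[
\ip{\mathcal A(X)-\mathcal A(\tilde X),X-\tilde X}\le-\rmin\nrm{X-\tilde X}_1^2+K\nrm{X-\tilde X}^2,
\qquad
\nrm{\mathcal A(X)}_{-1}\le K(1+\nrm X_1)(1+\nrm X^2).
\]
Then, for each initial value in $L^2$, the equation $dX=\mathcal A(X)\,dt+\mathcal G(X)\,dW_t$ has a unique global solution that is adapted, continuous in $L^2$ and locally square integrable in $H^1$.

We take $\mathcal A(X)=\rho(\Phi_0+X)''+(f+\s^2h)(\Phi_0+X)$ and $\mathcal G(X)=\s G(\Phi_0+X)$. Continuity along lines follows from $H^1\subset L^\infty$. The first inequality follows from (HDt), and the remaining conditions from Lemma~\ref{lem:basic}. This gives $U=\Phi_0+X$.

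\paragraph{The phase}
Pick a Lipschitz function $\chi$ with values in $[0,1]$ that equals $1$ on $[0,r/2]$ and $0$ on $[r,\infty)$. We multiply the right-hand side of \eqref{eq:phase} by $\chi(\nrm{U-T_\G\Phi_0})$, and write the result as
\[
d\G=\bar a(t,\G)\,dt+\ip{\bar b(t,\G),dW_t}.
\]
Any global solution of this equation is a phase. With $U=U(t)$ and $\psi_\gamma=T_\gamma\psi$, the coefficients before the cut-off are given by
\begin{align*}
b_\gamma:=T_\gamma b(T_{-\gamma}U)&=-\ip{U',\psi_\gamma}^{-1}G(U)^*\psi_\gamma,\\
c_\s+a_\s(T_{-\gamma}U)&=-\ip{U',\psi_\gamma}^{-1}\big\langle\rho U''+f(U)+\s^2\big[h(U)+\tfrac12\nrm{b_\gamma}^2U''+(G(U)b_\gamma)'\big],\psi_\gamma\big\rangle .
\end{align*}
The maps $\gamma\mapsto\psi_\gamma\in H^1$ and $\gamma\mapsto\nrm{U-T_\gamma\Phi_0}$ are Lipschitz. Where the cut-off does not vanish we have $T_{-\gamma}U\in\B$, so \eqref{eq:bdd} and \eqref{eq:lin} apply. Hence $\ell(t)=K(1+\nrm{U'(t)})$ bounds both $\bar a(t,\cdot)$ and $\bar b(t,\cdot)$, as well as their Lipschitz constants. Almost surely, $\ell$ is locally square integrable.

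Let $\tau_k$ be the time at which $\int_0^t(\ell+\ell^2)\,ds$ reaches $k/16$, so that $\tau_k\to\infty$. On $[\tau_k,\tau_{k+1}]$, Doob's inequality shows that the Picard map has Lipschitz constant at most $\frac1{16}+\frac12$ in the norm $(E\sup|\cdot|^2)^{1/2}$. Solving successively on these intervals gives a global solution, which completes the proof of (iii). \qed

\end{document}
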